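\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CT}{C^*_r(\Gamma_T)}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Affine maps on tori]{The $C^*$-algebra of an affine map on a torus via the transfer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andersen and Thomsen which identifies
the strongly transitive affine maps on tori and determines their $C^*$-algebras
in dimension at most three. The proof works in every dimension. It obtains
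strong transitivity, unique ergodicity and pure infiniteness from the action of
the transfer operator on characters.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main result of Andersen and
Thomsen in \cite{AT}. That result has two parts: an algebraic criterion for an
affine surjection of a torus to be strongly transitive, and a determination of
the $C^*$-algebra of every such map in dimension one, two and three. The algebra
is the one introduced by Renault, Deaconu and Anantharaman-Delaroche in
\cite{Re}, \cite{De} and \cite{An}. We prove both parts in full, with no
restriction on the dimension. The auxiliary results of \cite{AT} on other
compact groups and on non-affine circle maps are neither used nor discussed.

In \cite{AT} the criterion is assembled, by putting the matrix in block
triangular form, from Krzy\.zewski's theorem on endomorphisms \cite{Kr} and the
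theorem of Hoare and Parry on minimal affine homeomorphisms \cite{HP}. Unique
ergodicity of the latter is taken from \cite{Pa}. Leuridan has recently given a
more elementary proof of Krzy\.zewski's theorem \cite{Le}, for maps without a
translation part. We need none of these results. Instead we calculate the Fourier
coefficients of a measure which is invariant under the transfer operator, and
this treats the invertible, the exact and the mixed maps together. The
calculation combines two classical ideas: the description of exactness through
the images of the dual endomorphism, cf. \cite{CV}, and Weyl's differencing in
Hilbert space form, which for unipotent maps recovers the unique ergodicity known
from \cite{F} and \cite{Pa}.

The main saving concerns pure infiniteness. For this \cite{AT} relies on the
simplicity criterion of \cite{DS} and on a theorem of Carlsen and Thomsen
\cite{CT} about maps of finite-dimensional spaces, whose proof goes through the
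structure of AH-algebras. A second proof of that theorem, by Geffen, Hua and Kranz
\cite{GHK}, uses paradoxical towers and small boundaries. The direct arguments we
know of assume that the map is an expanding \cite{EHR} or an exact \cite{CV}
endomorphism. Following Cuntz's treatment of $\mathcal O_n$ in \cite{Cu}, Cuntz
and Vershik compress a positive element by one isometry, the product of a
character and a power of the canonical isometry. This cannot work without
exactness. Our observation is that a \emph{sum} of such isometries, with
consecutive powers, does work: the characters can be chosen so that all cross
terms vanish, and the remaining terms form an ergodic sum of the transfer
operator. Simplicity and pure infiniteness then follow at once, cf. Theorem
\ref{pi}.

For the $K$-groups we use the exterior algebra calculation of Cuntz and Vershik
\cite{CV}, see also \cite{EHR} and \cite{Rei}. It is unaffected by a translation
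part and by lack of exactness, so the homotopy invariance and the separate
low-dimensional calculations of \cite{AT} can be dropped. In the invertible case
the range of the trace is found by a determinant calculation, as in Exel's work
\cite{Ex}.

Apart from textbook material we quote four general theorems: the exact sequence
for Cuntz--Pimsner algebras, Pimsner's formula for the range of a trace, and the
classification theorems of Kirchberg--Phillips and Lin--Phillips. Each is stated
where it is used, and \cite{AT} depends on each of them or on a counterpart. The
conclusions are collected in Theorem \ref{main} and are written out for
dimension at most three in Section \ref{low}.

\section{The algebra of an affine map}

\subsection{The transfer operator}

Throughout, $X=\T^n=\R^n/\Z^n$ with $n\geq 1$, and
$$
Tx=Ax+\alpha,\qquad A\in M_n(\Z),\quad \Det A\neq 0,\quad \alpha\in\R^n .
$$
These are precisely the affine local homeomorphisms of $X$. Let $\epsilon$ be the
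sign of $\Det A$ and put
$$
N=|\Det A|,\qquad B=A^t,\qquad F=\{g\in\Z^n: Bg=g\}.
$$
The characters $e_g(x)=e^{2\pi i g\cdot x}$, $g\in \Z^n$, satisfy
\begin{equation}\label{koop}
e_g\circ T=e_g(\alpha)\,e_{Bg}.
\end{equation}
We write $\int f$ for the integral with respect to normalised Haar measure. The
\emph{transfer operator} on $C(X)$ is
$$
Lf(y)=\frac1N\sum_{Tx=y}f(x).
$$
It is positive and unital, and $L(f\circ T)=f$. The operator $L^m$ averages over
the fibres of $T^m$. These are cosets of the kernel of $A^m:X\to X$, and the
annihilator of this kernel is the subgroup $B^m\Z^n$, which has index $N^m$. Hence
\begin{equation}\label{kill}
L^me_g=0\quad\text{when } g\notin B^m\Z^n .
\end{equation}

\subsection{The definition}

The groupoid $\Gamma_T$ is the union of the sets
$$
\Gamma(p,q)=\{(x,p-q,y)\in X\times\Z\times X: T^px=T^qy\},\qquad p,q\geq0,
$$
with product $(x,k,y)(y,l,z)=(x,k+l,z)$. Each $\Gamma(p,q)$ is compact and open
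in $\Gamma_T$ and has the topology inherited from $X\times X$. The unit space
$\Gamma(0,0)$ is identified with $X$. For $x\in X$ the convolution algebra
$C_c(\Gamma_T)$ has a regular representation $\pi_x$ on the square summable
functions on $\{(y,k,x)\in\Gamma_T\}$, and $\CT$ is its completion in the norm
$\sup_x\|\pi_x(\cdot)\|$. Restriction to $X$ extends to a faithful conditional
expectation $P:\CT\to C(X)$, cf. \cite{Re}. When $N=1$ the algebra is the crossed
product $C(X)\rtimes_T\Z$.

Let $S$ be $N^{-1/2}$ times the characteristic function of $\Gamma(1,0)$. For
$f\in C(X)$ the convolution formula gives
\begin{equation}\label{rel}
S^*fS=Lf,\qquad Sf=(f\circ T)S,\qquad \sum_{i=1}^N e_{g_i}SS^*e_{g_i}^*=1,
\end{equation}
where $g_1,\dots,g_N$ represent $\Z^n/B\Z^n$. The last identity is the
orthogonality relation for the characters of the kernel of $A:X\to X$.

For $f,f'\in C(X)$ the element $fS^pS^{*q}f'$ is the function
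$N^{-(p+q)/2}f(x)f'(y)$ on $\Gamma(p,q)$. By the Stone--Weierstrass theorem these
functions span a uniformly dense subspace of $C(\Gamma(p,q))$, where the
$C^*$-norm is at most $N^{\max(p,q)}$ times the uniform norm. So $C(X)$ and $S$
generate $\CT$.

\subsection{The six-term exact sequence}

We use the following case of the theory of Cuntz--Pimsner algebras \cite{Pi2}. It
is Theorem 6.4, Corollary 7.4, Theorem 8.6 and Proposition 8.8 of \cite{Ka},
applied to the correspondence $\sum_i s_iD$.

\begin{thm}[Pimsner, Katsura]\label{PK}
Let $\mathcal B$ be a $C^*$-algebra generated by a separable commutative
$C^*$-subalgebra $D$ containing the unit and by isometries $s_1,\dots,s_N$ with
$\sum_i s_is_i^*=1$ and $s_i^*Ds_j\subseteq D$. Assume that there is a circle
action on $\mathcal B$ which fixes $D$ pointwise and in which $z\in\mathbb C$,
$|z|=1$, sends each $s_i$ to $zs_i$. Define $\rho:D\to M_N(D)$ by
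$\rho(f)=(s_i^*fs_j)_{i,j}$. Then $\mathcal B$ is nuclear and satisfies the UCT,
and for $i\in\Z/2\Z$ there is an exact sequence
$$
K_i(D)\xrightarrow{1-\rho_*}K_i(D)\xrightarrow{\ \iota_*\ }K_i(\mathcal B)
\longrightarrow K_{i+1}(D)\xrightarrow{1-\rho_*}K_{i+1}(D),
$$
where $\iota$ is the inclusion.
\end{thm}

By \eqref{rel} this applies to $\mathcal B=\CT$ with $D=C(X)$ and
$s_i=e_{g_i}S$. The circle action multiplies a function on $\Gamma_T$ by $z^k$ at
the point $(x,k,y)$.

\section{Strongly transitive affine surjections on tori}

The map $T$ is \emph{strongly transitive} if for every non-empty open set $U$
there is an $M$ with $\bigcup_{j=0}^MT^j(U)=X$, and \emph{exact} if for every
such $U$ there is an $M$ with $T^M(U)=X$. A non-constant monic integer polynomial
is \emph{unimodular} if its constant term is $\pm1$. Write the characteristic
polynomial of $A$ as
$$
f_A(t)=(t-1)^\kappa v(t),\qquad v(1)\neq0,
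$$
and consider the conditions
\begin{enumerate}
\item[(a)] $v$ has no unimodular divisor,
\item[(b)] $e_g(\alpha)\neq1$ for every non-zero $g\in F$.
\end{enumerate}
Condition (a) says that the only possible unimodular divisors of $f_A$ are powers
of $t-1$. By duality, (b) says that $\alpha$ and $(A-1)X$ generate a dense
subgroup of $X$.

Set $G=\bigcap_m B^m\Z^n$. As $B$ is injective, $BG=G$. So $B$ restricts to an
automorphism of the finitely generated free abelian group $G$, and if $G\neq0$
its characteristic polynomial is a unimodular divisor of $f_A$. In particular,
(a) implies that $B-1$ is nilpotent on $G$.

\begin{lemma}\label{haar}
Assume \textup{(a)} and \textup{(b)}. If $\mu$ is a state on $C(X)$ with
$\mu\circ L=\mu$, then $\mu$ is Haar measure.
\end{lemma}

\begin{proof}
We must show that $\mu(e_g)=0$ for $g\neq0$. For $g\notin G$ this follows from
\eqref{kill}. For $0\neq g\in G$ we use induction on the least $d\geq1$ with
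$(B-1)^dg=0$. Note that $\mu$ is $T$-invariant, because $L(f\circ T)=f$.

If $d=1$, then $\mu(e_g)=\mu(e_g\circ T)=e_g(\alpha)\mu(e_g)$, and (b) gives
$\mu(e_g)=0$. Let $d\geq2$. For $k>l\geq0$ the element
$$
h=B^kg-B^lg=(B^l+\dots+B^{k-1})(B-1)g
$$
of $G$ satisfies $(B-1)^{d-2}h=(k-l)(B-1)^{d-1}g\neq0$ and $(B-1)^{d-1}h=0$. So
$\mu(e_h)=0$ by induction. By \eqref{koop} this means that the functions
$e_g\circ T^k$, $k\geq0$, are orthonormal in $L^2(\mu)$. They all have the same
inner product $\mu(e_g)$ with the constant function $1$, and Bessel's inequality
forces it to be zero.
\end{proof}

\begin{lemma}\label{obstruction}
If \textup{(a)} or \textup{(b)} fails, then $T$ is not strongly transitive and
$\CT$ is not simple.
\end{lemma}

\begin{proof}
There is a non-zero subgroup $H\subseteq\Z^n$ such that $BH=H$ and
$e_h(\alpha)=1$ for all $h\in H\cap F$. Indeed, if $g$ violates (b), take
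$H=\Z g$. If $u$ is a unimodular divisor of $v$, take $H=\{h\in\Z^n:u(B)h=0\}$.
This group is non-zero because $u(B)$ is singular, $BH=H$ because $u(0)=\pm1$,
and $H\cap F=0$ because $u(1)\neq0$.

It follows that $h-Bh\mapsto e_h(\alpha)$ is a well-defined character of
$(1-B)H$. Extend it to a character of $\Z^n$, that is, to a point $x_0\in X$. By
\eqref{koop} we have $e_h(Tx_0)=e_h(x_0)$ for $h\in H$. The set
$$
Y=\{x\in X: e_h(x)=e_h(x_0)\text{ for all }h\in H\}
$$
is closed, non-empty and proper. Moreover, $Tx\in Y$ if and only if
$e_h(Tx)=e_h(Tx_0)$ for all $h\in H$, which by \eqref{koop} and $BH=H$ holds if
and only if $x\in Y$. Hence $T$ maps the open set $X\setminus Y$ into itself and
is not strongly transitive. Also, $y\in Y$ whenever $(y,k,x_0)\in\Gamma_T$, so
the unital representation $\pi_{x_0}$ annihilates every function in $C(X)$ which
vanishes on $Y$.
\end{proof}

\begin{thm}\label{st}
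The following are equivalent.
\begin{enumerate}
\item[i)] $T$ is strongly transitive.
\item[ii)] Conditions \textup{(a)} and \textup{(b)} hold.
\item[iii)] For every real $f\in C(X)$ with $\int f>0$ there is an $M$ such that
$\sum_{j=1}^ML^jf$ is strictly positive on $X$.
\end{enumerate}
\end{thm}

\begin{proof}
i) $\Rightarrow$ ii) is contained in Lemma \ref{obstruction}.

ii) $\Rightarrow$ iii): Otherwise there are points $x_M$ such that the states
$\mu_M=\frac1M\sum_{j=1}^M\delta_{x_M}\circ L^j$ satisfy $\mu_M(f)\leq0$. A
weak$^*$ cluster point $\mu$ satisfies $\mu\circ L=\mu$ and $\mu(f)\leq0$,
contrary to Lemma \ref{haar}.

iii) $\Rightarrow$ i): Take a non-zero $f\geq0$ supported in $U$, and note that
$L^jf$ vanishes outside $T^j(U)$.
\end{proof}

We can now read off the criterion in the form it has in \cite{AT}.

\begin{cor}\label{tri}
\begin{enumerate}
\item[1)] If $f_A$ has no unimodular divisor, then $T$ is exact and conjugate to
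its linear part, for every $\alpha$.
\item[2)] If $\kappa\geq1$ and $v$ has no unimodular divisor, then $T$ is strongly
transitive precisely when $\alpha$ and $(A-1)X$ generate a dense subgroup of $X$.
These $\alpha$ form a dense proper subset of $X$, and $T$ is never exact.
\item[3)] If $v$ has a unimodular divisor, then $T$ is never strongly transitive.
\end{enumerate}
\end{cor}

\begin{proof}
In case 1) we have $G=0$, so $L^mf\to\int f$ uniformly for every $f\in C(X)$ by
\eqref{kill}. With $f\geq0$ non-zero and supported in $U$ this gives $T^m(U)=X$
for large $m$. Since $A-1$ is invertible on $\R^n$, the map $T$ has a fixed point,
and translation by this point is the conjugacy.

In case 2) condition (b) fails for $\alpha=0$ and holds when
$1,\alpha_1,\dots,\alpha_n$ are rationally independent. For $0\neq g\in F$ the set
$e_g(T^m(U))$ is a rotation of $e_g(U)$, so $T^m(U)\neq X$ for all $m$ when $U$ is
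small. The remaining statements are in Theorem \ref{st}.
\end{proof}

\section{Pure infiniteness}

The first step is the usual consequence of topological freeness, cf. \cite{An}.

\begin{lemma}\label{free}
Assume that $N\geq2$, and let $a\in\CT$ be positive and non-zero. There are a real
$h\in C(X)$ and a non-zero $f\geq0$ in $C(X)$ such that $hah\geq f$.
\end{lemma}

\begin{proof}
Approximate $a$ by a self-adjoint element of $C_c(\Gamma_T)$ and subtract a small
constant. This gives a self-adjoint $b\in C_c(\Gamma_T)$ with $b\leq a$ and
$\|a-b\|<\|P(a)\|$, so that $P(b)>0$ on a non-empty open set. For $p\neq q$ we have
$A^p\neq A^q$, so the set $\{x:T^px=T^qx\}$ is empty or a coset of a proper closed
subgroup, and has measure zero. Choose $x$ outside all these sets with $P(b)(x)>0$.

The compact set $(\supp b)\setminus X$ contains no element of the form $(x,k,x)$.
Hence $x$ has a neighbourhood $U$, on which $P(b)>0$, such that this compact set
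contains no $(y,k,z)$ with $y,z\in U$. For any non-zero real $h\in C(X)$ supported
in $U$ we get $hah\geq hbh=h^2P(b)$.
\end{proof}

\begin{thm}\label{pi}
Assume that $N\geq2$ and that $T$ is strongly transitive. For every non-zero
positive $a\in\CT$ there is a $y\in\CT$ with $y^*ay=1$. Thus $\CT$ is simple and
purely infinite.
\end{thm}

\begin{proof}
Take $h$ and $f$ from Lemma \ref{free}, and a real trigonometric polynomial
$\phi\leq f$ with $\int\phi>0$. By Theorem \ref{st} there are $M$ and $c>0$ such that
$$
\sum_{j=1}^ML^j\phi\geq c .
$$
Let $\Omega=-\Omega\subseteq\Z^n$ be the finite set of frequencies of $\phi$, and
choose $m$ with $N^m>M\cdot\#\Omega$. Since $\Z^n/B^m\Z^n$ has $N^m$ elements, we
can choose $\gamma_1,\dots,\gamma_M\in\Z^n$ one at a time so that
$\gamma_j\notin\gamma_i+\Omega+B^m\Z^n$ for $i<j$. Then \eqref{kill} gives
$L^m(e_{\gamma_j-\gamma_i}\phi)=0$ whenever $i\neq j$. Set
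$$
w=\sum_{j=1}^Me_{\gamma_j}S^{m+j}.
$$
By \eqref{rel}, and because $L$ is positive and unital,
$$
w^*hahw\ \geq\ w^*\phi w
=\sum_{i,j}S^{*i}\,L^m(e_{\gamma_j-\gamma_i}\phi)\,S^j
=L^m\Big(\sum_{j=1}^ML^j\phi\Big)\ \geq\ c .
$$
So we can take $y=hw(w^*hahw)^{-1/2}$.
\end{proof}

\section{K-theory calculations}

The argument in this section is that of \cite[Section 3]{CV}. For $0\leq q\leq n$
consider the endomorphism $1-\epsilon\Lambda^qA$ of $\Lambda^q\Z^n$, and set
$$
C_q=\coker(1-\epsilon\Lambda^qA),\qquad Z_q=\ker(1-\epsilon\Lambda^qA).
$$
Note that $C_n=\Z/(N-1)\Z$.

\begin{thm}\label{K}
For $i=0,1$,
$$
K_i(\CT)\ \simeq\bigoplus_{n-q\,\equiv\, i}C_q\ \oplus\bigoplus_{n-q\,\not\equiv\, i}Z_q ,
$$
where the congruences are modulo $2$. The unit corresponds to $1\in C_n$.
\end{thm}

\begin{proof}
By the K\"unneth theorem the ring $K_*(C(X))$ is the exterior algebra
$\Lambda\Z^n$, graded by parity, with $[e_g]$ corresponding to $g$ and $[1]$ to
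$1\in\Lambda^0\Z^n$. By \eqref{koop} the map $f\mapsto f\circ T$ induces the ring
endomorphism $\Lambda B$. By \eqref{rel} we have
$s_i^*(f\circ T)s_j=s_i^*s_jf=\delta_{ij}f$, and therefore
$\rho_*\circ\Lambda B=N$. Since $\Lambda\Z^n$ is torsion-free and $\Lambda B$ is
rationally invertible, $\rho_*=N(\Lambda B)^{-1}$. In particular $\rho_*$
preserves each $\Lambda^p\Z^n$.

For $\xi\in\Lambda^{n-q}\Z^n$ and $\eta\in\Lambda^q\Z^n$ we have
$$
(\Det A)\,(\rho_*\xi)\wedge\eta=(\Lambda B)(\rho_*\xi)\wedge(\Lambda B)\eta
=N\,\xi\wedge(\Lambda^qB)\eta .
$$
The wedge product identifies $\Lambda^{n-q}\Z^n$ with the dual of $\Lambda^q\Z^n$,
and under this identification $\rho_*$ becomes the transpose of
$\epsilon\Lambda^qB$, which is $\epsilon\Lambda^qA$. Now apply Theorem \ref{PK}.
The resulting extensions split because the groups $Z_q$ are free.
\end{proof}

\section{The $C^*$-algebras of strongly transitive affine surjections}

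\subsection{Tori of any dimension}

We quote two classification theorems. By the theorem of Kirchberg and Phillips
\cite[Theorem 4.2.4]{Ph1}, unital, separable, nuclear, simple and purely infinite
$C^*$-algebras which satisfy the UCT are classified by $(K_0,[1],K_1)$. The second
theorem is due to Lin and Phillips \cite{LP}, with the statement on the order from
\cite{Ph2}.

\begin{thm}[Lin, Phillips]\label{LP}
Let $\mathcal B$ be the crossed product of a minimal homeomorphism of an infinite
compact metric space of finite covering dimension. Assume that $\mathcal B$ has a
unique trace state $\tau$ and that $\tau_*(K_0(\mathcal B))$ is dense in $\R$. Then
$\mathcal B$ is a simple unital AH-algebra with no dimension growth and real rank
zero, and a non-zero $z\in K_0(\mathcal B)$ is positive if and only if
$\tau_*(z)>0$. Such algebras are classified by $(K_0,K_0^+,[1],K_1)$.
\end{thm}

\begin{thm}\label{main}
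The map $T$ is strongly transitive if and only if \textup{(a)} and \textup{(b)}
hold, and this happens if and only if $\CT$ is simple. Assume that it is the case.
\begin{enumerate}
\item[A)] If $N\geq2$, then $\CT$ is separable, nuclear and purely infinite and
satisfies the UCT. It is determined up to isomorphism by the groups and the class
of the unit in Theorem \ref{K}. In particular, it is the same for all $\alpha$
which satisfy \textup{(b)}.
\item[B)] If $N=1$, then $A$ is unipotent and $\CT$ is a unital AH-algebra with no
dimension growth, real rank zero and a unique trace state $\tau$. Its $K$-groups
are those of Theorem \ref{K}, and there is a decomposition
$$
K_0(\CT)\simeq\Z\oplus F\oplus K',\qquad \tau_*(k,g,z)=k+g\cdot\alpha,
$$
in which the unit is $(1,0,0)$ and the positive cone consists of $0$ and the
elements with $k+g\cdot\alpha>0$. These data determine $\CT$ up to isomorphism.
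\end{enumerate}
\end{thm}

The group $K'$ is known once $K_0$ is, because finitely generated abelian groups
cancel from direct sums.

\begin{proof}
Theorem \ref{st} gives the first equivalence, and Lemma \ref{obstruction} shows
that simplicity implies (a) and (b). When $N\geq2$ the converse and A) follow from
Theorems \ref{PK}, \ref{pi} and \ref{K} and the Kirchberg--Phillips theorem. The
case $N=1$ is proved in Section \ref{homeo}.
\end{proof}

\subsection{Tori of dimension at most three}\label{low}

Assume first that $N\geq2$. A unimodular divisor of $v$ then has smaller degree than
$v$. In degree one it is $t+1$. In degree two we must have $n=3$ and $v=f_A$, and
such a divisor exists precisely when the third root is $\pm N$. Hence (a) always
holds for $n=1$, and for $n=2$ it holds if and only if $-1$ is not an eigenvalue of
$A$. For $n=3$ it holds if and only if $-1$ is not an eigenvalue and, in case $1$ is
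not an eigenvalue, neither is $N$ or $-N$.

We have $\Lambda^0A=1$, $\Lambda^1A=A$ and $\Lambda^nA=\Det A$, and for $n=3$ the
matrix of $\Lambda^2A$ in the basis
$\varepsilon_2\wedge\varepsilon_3,\ \varepsilon_3\wedge\varepsilon_1,\ \varepsilon_1\wedge\varepsilon_2$,
where $\varepsilon_1,\varepsilon_2,\varepsilon_3$ is the standard basis of $\Z^3$,
is the cofactor matrix $\cof A$. Since $\ker(1+A)=0$ by (a), Theorem \ref{K} gives the
following groups for strongly transitive $T$. The unit is always $1\in\Z_{N-1}$.
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cc|l|l}
$n$&$\epsilon$&$K_0$&$K_1$\\ \hline
$1$&$+$&$\Z_{N-1}\oplus\Z$&$\Z$\\
$1$&$-$&$\Z_{N-1}$&$\Z_2$\\
$2$&$+$&$\Z_{N-1}\oplus\Z\oplus\ker(1-A)$&$\Z\oplus\coker(1-A)$\\
$2$&$-$&$\Z_{N-1}\oplus\Z_2$&$\coker(1+A)$\\
$3$&$+$&$\Z_{N-1}\oplus\Z\oplus\coker(1-A)\oplus\ker(1-\cof A)$&$\Z\oplus\ker(1-A)\oplus\coker(1-\cof A)$\\
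$3$&$-$&$\Z_{N-1}\oplus\coker(1+A)\oplus\ker(1+\cof A)$&$\Z_2\oplus\coker(1+\cof A)$
\end{tabular}
\end{center}
When $1$ is not an eigenvalue of $A$, condition (b) is empty and $\CT$ is isomorphic
to the algebra of the linear part. All kernels in the table then vanish, because
$\ker(1-\epsilon\cof A)\neq0$ only if $N$ is an eigenvalue of $A$.

Assume next that $N=1$. Then (a) says that $A$ is unipotent. We have
$F\simeq\ker(1-A)$, and for $n=3$ the matrix $1-\cof A=(B-1)B^{-1}$ has the same Smith
normal form as $1-A$. The groups in Theorem \ref{main} B) are therefore as follows.
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l|l}
$n$&$K'$&$K_1$\\ \hline
$1$&$0$&$\Z^2$\\
$2$&$\Z$&$\Z^2\oplus\coker(1-A)$\\
$3$&$\Z\oplus\coker(1-A)$&$\Z^2\oplus\ker(1-A)\oplus\coker(1-A)$
\end{tabular}
\end{center}
Together the two tables cover all the simple algebras listed in Section 6 of
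\cite{AT}.

\subsection{Minimal affine homeomorphisms}\label{homeo}

It remains to prove Theorem \ref{main} when $N=1$ and (a) and (b) hold. Here $f_A$ is
itself unimodular, so $A$ is unipotent and $F\neq0$. The homeomorphism $T$ is strongly
transitive and hence minimal. As $Lf=f\circ T^{-1}$, Lemma \ref{haar} says that Haar
measure is its only invariant probability measure.

For $k\neq0$ the map $T^k$ has no fixed points, so there are real $h_i\in C(X)$ with
$\sum_ih_i^2=1$ and $h_iS^kh_i=0$. Every trace therefore annihilates $C(X)S^k$, and
$\tau=\int P(\cdot)$ is the only trace state of $\CT$.

We use Pimsner's formula for the range of a trace, \cite{Pi1}, see also
\cite[Theorem 10.10.4]{Bl}. Let $\sigma$ be an automorphism of a unital $C^*$-algebra
$D$, and let $\tau$ be the trace on $D\rtimes_\sigma\Z$ induced by an invariant trace
state. Then $\tau_*(K_0(D\rtimes_\sigma\Z))$ consists of the numbers
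\begin{equation}\label{pim}
r+\frac1{2\pi i}\int_0^1(\tau\otimes\Tr)\big(\xi'(s)\xi(s)^{-1}\big)\,ds,
\end{equation}
where $r\in\tau_*(K_0(D))$ and $\xi$ is a piecewise smooth path of unitaries in a
matrix algebra over $D$, from $1$ to $\sigma(u)u^*$ for some unitary $u$.

\begin{lemma}\label{range}
$\tau_*(K_0(\CT))=\{k+g\cdot\alpha:\ k\in\Z,\ g\in F\}$.
\end{lemma}

\begin{proof}
Take $D=C(X)$ and $\sigma(f)=f\circ T$. Since $X$ is connected, $\tau_*(K_0(D))=\Z$.
As $\Tr(\xi'\xi^{-1})$ is the logarithmic derivative of $\Det\xi$, the second term in
\eqref{pim} equals $\int\theta$ for a real $\theta\in C(X)$ with
$e^{2\pi i\theta}=\Det(u\circ T)/\Det u$. Write $\Det u=e_ge^{2\pi i\psi}$ with
$g\in\Z^n$ and $\psi\in C(X)$ real. By \eqref{koop},
$$
e^{2\pi i(\theta-\psi\circ T+\psi-g\cdot\alpha)}=e_{Bg-g}.
$$
Only the trivial character has a continuous logarithm. So $g\in F$, and
$\theta-\psi\circ T+\psi-g\cdot\alpha$ is a constant integer. Integration gives
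$\int\theta\in g\cdot\alpha+\Z$. Conversely, for $g\in F$ the value $g\cdot\alpha$ is
attained with $u=e_g$ and $\xi(s)=e^{2\pi is\,g\cdot\alpha}$.
\end{proof}

By (b) the map $(k,g)\mapsto k+g\cdot\alpha$ is injective on $\Z\oplus F$. The range of
$\tau_*$ is therefore free of rank at least two, and in particular dense in $\R$. So
Theorem \ref{LP} applies. Finally, $1$ belongs to a basis of the range, so $\tau_*$ has
a splitting which sends $1$ to $[1]$. With $K'=\ker\tau_*$ this gives the decomposition
in B), and the proof of Theorem \ref{main} is complete. \qed

\end{document}
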